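# Where martingale optimal transport is stable: a characterisation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martingale optimal transport depends continuously on its marginals on the line, but not in higher dimensions. We determine exactly which pairs of marginals on $\mathbb R^d$ are points of stability, in both the Wasserstein and the adapted Wasserstein topology. Only first moments are assumed. In particular, we prove stability at nondegenerate Gaussian and multi-asset Black–Scholes marginals. The main estimate uses the reweighting method of Prokaj and Ruf.

## 1. The problem and previous results

Let $\mathcal P_1$ be the space of laws on $\mathbb R^d$ with finite first moment, with the metric $W_1$. Write $\bar p$ for the barycentre of $p$. Let $\mathcal M(\mu,\nu)$ be the set of couplings $\pi=\mu(dx)\pi_x(dy)$ of $\mu,\nu\in\mathcal P_1$ with $\bar\pi_x=x$. By Strassen's theorem [S], it is nonempty exactly when $\mu\le_c\nu$ in convex order.

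Call $(\mu,\nu)$ **stable** if, whenever $\mu_n\le_c\nu_n$ and $(\mu_n,\nu_n)\to(\mu,\nu)$, every $\pi\in\mathcal M(\mu,\nu)$ is a $W_1$-limit of couplings $\pi^n\in\mathcal M(\mu_n,\nu_n)$. Call it **adaptedly stable** if the convergence can be achieved in the stronger metric
$$\mathcal{AW}(\pi,\pi')=\inf \mathbb E\big[|X-X'|+W_1(\pi_X,\pi'_{X'})\big],$$
where the infimum is over couplings of the first marginals.

We use throughout that martingale couplings with convergent marginals are relatively compact, and that their limit points are martingale couplings.

Stability is equivalent to continuity at $(\mu,\nu)$ of the value $\min_{\pi}\int c\,d\pi$ for every bounded continuous cost $c$. Indeed, along subsequences the sets $\mathcal M(\mu_n,\nu_n)$ converge in Hausdorff distance to compact convex subsets of $\mathcal M(\mu,\nu)$. By Hahn–Banach, a proper such subset is detected by some $c$.

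The best previous results are the following.

* For $d=1$ the value is always continuous (Backhoff-Veraguas and Pammer [BP], Wiesel [W]). Moreover, every pair is adaptedly stable (Beiglböck, Jourdain, Margheriti and Pammer [BJMP]).
* For $d\ge2$ there are unstable pairs (Brückerhoff and Juillet [BJ]). Beiglböck, Hasenbichler and Pammer [BHP] found irreducible ones with full affine span. Their construction rests on the discovery that the Jensen gap of a nonintegrable convex function can depend on the coupling.
* Ercan [E, Theorem 1.10] proves adapted stability, also in $W_p$, if $\mu$ has compact support, $\nu$ has full affine span, and some martingale coupling dominates a positive multiple of $\mu\otimes\nu$.
* Mattesini and Wiesel [MW] prove continuity, with rates, when $\nu$ has full affine span and each approximating pair has a martingale coupling uniformly comparable to $\mu_n\otimes\nu_n$. This also forces $\mu$ to have bounded support.

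To my knowledge, no necessary and sufficient condition was known for any $d\ge2$. We give one. We do not address rates.

## 2. Results

Put $C(p)=\operatorname{ri}\operatorname{conv}\operatorname{supp}p$, and recall that $\bar p\in C(p)$. Write $\gamma|_A$ for the restriction of $\gamma$ to $A\times\mathbb R^d$.

**Irreducible components.** De March and Touzi [DMT, Theorem 2.1] prove that there is $\pi^*\in\mathcal M(\mu,\nu)$ for which the sets $I(x)=C(\pi^*_x)$ have two properties:

* For each $\pi\in\mathcal M(\mu,\nu)$, we have $\operatorname{supp}\pi_x\subset\overline{I(x)}$ for $\mu$-a.e. $x$.
* For $x$ outside a $\mu$-null set, the sets $I(x)$ are pairwise equal or disjoint.

Let $\mathcal I$ be the countable family of these sets that are open in $\mathbb R^d$ and have positive $\mu$-mass. Let $U$ be their union.

**Jensen gaps.** Let $I$ be open and convex, with $\gamma_x(\bar I)=1$ for a.e. $x\in I$. A convex $\chi:I\to\mathbb R$ is always extended by its lower semicontinuous hull. This is the radial limit on $\partial I$, and $+\infty$ off $\bar I$. As in [BNT, BHP], put
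$$J^I_\gamma(\chi)=\int_I\big(\gamma_x(\chi)-\chi(x)\big)\,\mu(dx)\in[0,\infty].$$

**Frames.** Let $S(\gamma)\subset\mathcal P_1$ be the support of the image of $\mu$ under $x\mapsto\gamma_x$. A *tile* of $\gamma$ is a polytope $Q$ such that $\bar p\in\operatorname{ri}Q$ and $Q\subset C(p)$ for some $p\in S(\gamma)$. A *frame* is a nonempty finite family of tiles $Q_j$, with convex hull $P$, such that:

* **(F1)** $\operatorname{ri}Q_j\subset\operatorname{int}P$ for every $j$.
* **(F2)** Every convex $f:\mathbb R^d\to\mathbb R$ that is affine on each $Q_j$ is affine on $P$.

Let $O(\gamma)$ be the union of the sets $\operatorname{int}P$ over all frames. Its connected components are the *cells* of $\gamma$.

Call a law *simplicial* if its support is affinely independent.

**Theorem 1.** *A pair $\mu\le_c\nu$ in $\mathcal P_1$ is stable if and only if the following three conditions hold.*

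* **(S1)** *All $\gamma\in\mathcal M(\mu,\nu)$ have the same kernel $\mu$-a.e. outside $U$.*
* **(S2)** *$O(\gamma)=U$ for all $\gamma\in\mathcal M(\mu,\nu)$.*
* **(S3)** *For each $I\in\mathcal I$ and each convex $\chi:I\to\mathbb R$, the gap $J^I_\gamma(\chi)$ is the same for all $\gamma\in\mathcal M(\mu,\nu)$.*

*It is adaptedly stable if and only if, in addition, the common kernel in (S1) is simplicial $\mu$-a.e. outside $U$.*

None of (S1)–(S3) follows from the other two (Section 8). We deduce the theorem from a finer one, which identifies the couplings that survive all perturbations of a given coupling.

**Theorem 2.** *For $\gamma,\pi\in\mathcal M(\mu,\nu)$ the following are equivalent.*

* **(a)** *For every sequence of martingale couplings $\gamma^n\to\gamma$, there are martingale couplings $\pi^n\to\pi$ with the same marginals as $\gamma^n$.*
* **(b)** *$\pi_x=\gamma_x$ for a.e. $x\notin O(\gamma)$. For each cell $I$ of $\gamma$, the measures $\pi|_I$ and $\gamma|_I$ have the same marginals, and $J_\pi^I(\chi)\le J^I_\gamma(\chi)$ for all convex $\chi:I\to\mathbb R$.*

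*If (b) holds and $\gamma_x$ is simplicial for a.e. $x\notin O(\gamma)$, then one can have $\mathcal{AW}(\pi^n,\pi)\to0$.*

**Corollary 3.**

1. *Suppose $I(x)=I$ a.e. for one open set $I$. Suppose that, for some compact $K\subset I$, the measure $\rho=\mu|_{I\setminus K}$ is absolutely continuous and satisfies $\rho\le\nu$. Then $(\mu,\nu)$ is adaptedly stable.*
2. *If $\dim I(x)<d$ a.e., then $(\mu,\nu)$ is stable exactly when it has a unique martingale coupling.*
3. *If $\mu$ is finitely supported, then $(\mu,\nu)$ is stable exactly when (S1) holds and, for each $I\in\mathcal I$, the second marginal of $\gamma|_I$ does not depend on $\gamma$.*

The case $\rho=0$ of part 1 covers the pairs treated in [E]. Part 1 also covers:

* $N(m,A)\le_c N(m,B)$ with $A$ and $B-A$ positive definite;
* the marginals at times $0<s<t$ of a driftless multi-asset Black–Scholes model with nonsingular covariance.

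In both cases the natural transition kernel has full support, and $d\nu/d\mu\ge1$ outside a compact subset of the state space.

**Methods and credit.** Prokaj and Ruf [PR], modifying an argument of Rogers [R], enforce a barycentre constraint by minimising a convex function with bounded derivative. The derivative at the minimiser is the required weight. We exploit the fact that this weight is both bounded and continuous, so it can be reused for every nearby law. This gives Proposition 6, an estimate uniform over arbitrary perturbations of the marginals.

Compactness of convex potentials for a fixed irreducible pair appears in [BBST], and the description of components through convex functions in [OS]. Proposition 8 follows the broad scheme of [BJMP]. Section 6 generalises the mechanisms behind the examples of [BJ] and [BHP].

**Conventions.** Finite measures converge if the integrals of all continuous functions of at most linear growth converge. For probabilities this is $W_1$-convergence.

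The *lift* $\hat\gamma$ is the image of the first marginal of $\gamma$ under $x\mapsto\gamma_x$. Since $x=\bar\gamma_x$, adapted convergence is equivalent to convergence of lifts as measures on $\mathcal P_1$. Lifts add over disjoint sets of starting points.

Let $\Psi_a$ be the set of Lipschitz convex functions $\psi\ge0$ with $\psi(a)=0$. These functions test convex order between laws with equal means. Put $\Delta_n(\psi)=\nu_n(\psi)-\mu_n(\psi)$.

## 3. Cells

**Lemma 4.**

1. *Each cell is convex and has positive $\mu$-mass. Each compact subset of a cell lies in $\operatorname{int}P$ for a single frame.*
2. *If $p\in S(\gamma)$ and $\bar p$ lies in a cell $I$, then $C(p)\subset I$.*
3. *If $p\in S(\gamma)$ and $C(p)$ is open, then $\bar p\in O(\gamma)$.*

*Proof.* If a convex $f$ equals an affine $\ell$ on an open set, then $f\ge\ell$ everywhere, and $\{f=\ell\}$ is convex. Hence the union of two frames whose hulls have overlapping interiors is a frame.

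Fix a frame. The sets $\operatorname{int}P$, over all frames containing it, form a directed family of open convex sets. Their union contains every frame interior that it meets, so it is a cell. This gives convexity and the claim about compact sets. The barycentres attached to the tiles of a frame lie in $\operatorname{supp}\mu\cap\operatorname{int}P$, so the cell has positive mass.

For part 2, take a frame with $\bar p\in\operatorname{int}P$ and any tile $Q$ belonging to $p$. Let $f$ be convex and affine on all these tiles, with $f=\ell$ on $P$. On $Q$, the function $f-\ell$ is affine, nonnegative, and zero at $\bar p\in\operatorname{ri}Q$. So it vanishes on $Q$, and the enlarged family satisfies (F2). It satisfies (F1) because $Q$ meets $\operatorname{int}P$. Thus $\operatorname{ri}Q\subset I$. Every point of $C(p)$ lies in $\operatorname{ri}Q$ for some such $Q$.

Part 3 holds because a single $d$-dimensional tile is a frame. ∎

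In particular, $\gamma_x(\bar I)=1$ for a.e. $x$ in a cell $I$. Also, a frame of $\gamma$ with interior in $I$ is a frame of the normalised measure $\gamma|_I$, because $\{p:\bar p\in I\}$ is open.

## 4. The uniform estimate

**Lemma 5** (reweighting, after [PR, R]). *If $p\in\mathcal P_1$ and $v\in C(p)$, there is a continuous $g:\mathbb R^d\to(0,1)$ with $\int g(y)(y-v)\,p(dy)=0$.*

*Proof.* Let $F(t)=\log(1+e^t)$, so that $0<F'<1$ and $F(t)\ge t^+$. On the linear span $L$ of $\operatorname{supp}p-v$, consider
$$H(u)=\int F\big(u\cdot(y-v)\big)\,p(dy).$$
This function is finite and differentiable. Since $v\in C(p)$, we have $\int(u\cdot(y-v))^+\,dp>0$ for $u\in L\setminus\{0\}$. So $H$ is coercive and has a minimiser $u$. The first-order condition is the assertion, with $g(y)=F'(u\cdot(y-v))$. ∎

**Proposition 6.** *Let $\gamma^n\in\mathcal M(\mu_n,\nu_n)$ converge to $\gamma$. Let $P$ be the hull of a frame of $\gamma$, let $a\in\operatorname{int}P$, and let $K\subset\operatorname{int}P$ be compact. Then there are $C$ and $n_0$ such that*
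$$\sup_K\psi\le C\,\Delta_n(\psi)\qquad(n\ge n_0,\ \psi\in\Psi_a).\tag{1}$$

*Proof.* Otherwise, along a subsequence, there are $\psi_n\in\Psi_a$ with $\sup_K\psi_n>0$ and
$$\varepsilon_n:=\Delta_n(\psi_n)/\sup_K\psi_n\to0.$$
Let the tile $Q_j$ of the frame belong to $p_j\in S(\gamma)$, and put $x_j=\bar p_j$.

*Step 1: localisation.* For $\delta>0$, the set $B=\{x:W_1(\gamma_x,p_j)<\delta\}$ has positive $\mu$-mass and lies in the open $\delta$-ball about $x_j$. Approximate $1_B$ in $L^1\big((1+\gamma_x(|\cdot|))\mu(dx)\big)$ by a continuous $w\ge0$ with compact support in that ball.

If the approximation is close enough, then for large $n$ the probability $w(x)\gamma^n/\mu_n(w)$ has second marginal within $3\delta$ of $p_j$. Its density with respect to $\gamma^n$ depends only on $x$ and is bounded uniformly in large $n$.

Let $\delta$ tend to zero slowly with $n$. We obtain marginals $m_{j,n}\le_c r_{j,n}$ such that $\operatorname{supp}m_{j,n}$ shrinks to $x_j$ and $r_{j,n}\to p_j$. Since conditional Jensen gaps are nonnegative and $\varepsilon_n\to0$, we can also ensure that
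$$r_{j,n}(\psi_n)-m_{j,n}(\psi_n)=o\big(\sup_K\psi_n\big).\tag{2}$$

*Step 2: moving the vertices.* For each $j$ and each vertex $v$ of $Q_j$, let $g$ be the weight from Lemma 5 for $(p_j,v)$. Put
$$v_{j,n}=\frac{\int y\,g(y)\,r_{j,n}(dy)}{r_{j,n}(g)}.$$
Since $g$ is bounded and continuous, $r_{j,n}(g)\to p_j(g)>0$ and $v_{j,n}\to v$. Hence every compact subset of $\operatorname{int}P$ eventually lies in the convex hull of the points $v_{j,n}$.

We may therefore rescale so that $\max_{j,v}\psi_n(v_{j,n})=1$. Then $0\le\psi_n\le1$ eventually on each compact subset of $\operatorname{int}P$. By (F1), the $\psi_n$ are uniformly Lipschitz near each $x_j$. Choose affine minorants $\ell_{j,n}$ touching $\psi_n$ at $x_j$. Along a subsequence, $\ell_{j,n}\to\ell_j$.

*Step 3: the limit.* Jensen's inequality, the bound $g\le1$, and equality of the means of $m_{j,n}$ and $r_{j,n}$ give
$$0\le(\psi_n-\ell_{j,n})(v_{j,n})\le\frac{r_{j,n}(\psi_n)-m_{j,n}(\psi_n)+m_{j,n}(\psi_n-\ell_{j,n})}{r_{j,n}(g)}.$$
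The right side tends to zero, by (2) and the shrinking supports. Thus $\psi_n(v_{j,n})\to\ell_j(v)$.

Since $\psi_n\ge\max(0,\ell_{k,n})$, we get $\ell_j(v)\ge\max(0,\ell_k(v))$ for all $k$ and all vertices $v$ of $Q_j$. So $f=\max_k\ell_k$ equals $\ell_j$ on $Q_j$. By (F2), $f$ is affine on $P$.

Now $f\ge0$ on $P$, and $f(a)\le0$ because $\ell_{k,n}(a)\le\psi_n(a)=0$. Since $a$ is interior, $f=0$ on $P$. This contradicts $\max_{j,v}\ell_j(v)=1$. ∎

## 5. Sufficiency in Theorem 2

**Lemma 7.** *Let $I$ be open and convex, with $a\in I$. Let finite martingale measures $\gamma^n$, with first marginals $\mu_n$, converge to a measure $\gamma$ carried by $I\times\bar I$. Let $\psi_n:\mathbb R^d\to[0,\infty]$ be lower semicontinuous, convex and finite on $I$, with $\psi_n(a)=0$. If $\psi_n\to\chi$ locally uniformly on $I$, then*
$$J^I_\gamma(\chi)\le\liminf_n\int_I\big(\gamma^n_x(\psi_n)-\psi_n(x)\big)\,\mu_n(dx).$$

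*Proof.* Let $y_n\to y\in\bar I$ and $0<s<1$. Then
$$\psi_n(y_n)\ge\psi_n(a+s(y_n-a))\to\chi(a+s(y-a)).$$
Hence $\liminf\psi_n(y_n)\ge\chi(y)$.

Take $h\in C_c(I)$ with $0\le h\le1$. Skorokhod representation and Fatou's lemma give
$$\int h(x)\chi(y)\,d\gamma\le\liminf\int h(x)\psi_n(y)\,d\gamma^n.$$
Also $\mu_n(h\psi_n)\to\mu(h\chi)$. Subtract, use nonnegativity of the conditional gaps, and let $h\uparrow1_I$. ∎

**Proposition 8.** *Let $I$ be open and convex, with $\mu(I)=\nu(\bar I)=1$ and $a\in I$. Let $\gamma,\pi\in\mathcal M(\mu,\nu)$, and let $\gamma^n\in\mathcal M(\mu_n,\nu_n)$ converge to $\gamma$. Suppose that an estimate (1) holds for each compact $K\subset I$, and that $J^I_\pi\le J^I_\gamma$. Then there are $\pi^n\in\mathcal M(\mu_n,\nu_n)$ with $\mathcal{AW}(\pi^n,\pi)\to0$.*

*Proof.* Let $(X,Y)\sim\pi$. Take $X_n\sim\mu_n$, conditionally independent of $Y$ given $X$, with $X_n\to X$ in $L^1$.

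*Step 1: contraction.* Fix $\varepsilon>0$. Let $Y'$ be the conditional expectation of $Y$ given $X$ and the element containing $Y$ of a finite Borel partition of $\mathbb R^d$. By martingale convergence, we can make $\mathbb E|Y'-Y|$ arbitrarily small. We have $Y'\in\bar I$ and $|Y'|\le b(X)$ for a finite Borel function $b$.

Choose $t\in(0,1)$ and a compact $K_0\subset I$ on which $b$ is bounded. Put
$$Z=t(Y'-X)1_{K_0}(X).$$
With $t$ and $\mu(K_0)$ close to $1$, we have $\mathbb E|X+Z-Y|<\varepsilon$. Also $\mathbb E[Z|X]=0$. On $\{Z\ne0\}$, both $X$ and $X+Z$ lie in a fixed compact set $K_1\subset I$. For every convex $\chi:I\to\mathbb R$, Jensen's inequality gives
$$\mathbb E[\chi(X+Z)-\chi(X)]\le t\,J^I_\pi(\chi).\tag{3}$$

*Step 2: convex order.* Choose $\eta>0$ so that the closed $\eta$-neighbourhood of $K_1$ lies in $I$. Put
$$V_n=X_n+Z\,1_{\{|X_n-X|\le\eta\}}.$$
Then $\mathbb E[V_n|X_n]=X_n$, and $V_n\to X+Z$ in $L^1$.

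We claim that $\operatorname{Law}(V_n)\le_c\nu_n$ for large $n$. If not, then since $\Delta_n\ge0$ on $\Psi_a$, rescaling gives $\psi_n\in\Psi_a$ along a subsequence with
$$\Delta_n(\psi_n)<\mathbb E[\psi_n(V_n)-\psi_n(X_n)]=1.$$
By (1), a further subsequence converges locally uniformly on $I$ to a convex $\chi$. Lemma 7 gives $J^I_\gamma(\chi)\le1$. On $\{V_n\ne X_n\}$, both variables lie in a fixed compact subset of $I$. Therefore, by (3),
$$1=\mathbb E[\chi(X+Z)-\chi(X)]\le tJ^I_\pi(\chi)\le tJ^I_\gamma(\chi)\le t.$$
This contradiction proves the claim.

*Step 3: completion.* Let $\varepsilon$ tend to zero slowly with $n$. We obtain $V_n\to Y$ in $L^1$, with $\mathbb E[V_n|X_n]=X_n$ and $\operatorname{Law}(V_n)\le_c\nu_n$. By Strassen's theorem, extend $(X_n,V_n)$ to a martingale $(X_n,V_n,Y_n)$ with $Y_n\sim\nu_n$. Put $\pi^n=\operatorname{Law}(X_n,Y_n)$.

Every limit of $\operatorname{Law}(V_n,Y_n)$ lies in $\mathcal M(\nu,\nu)$. This set contains only the identity coupling, by strict convexity of $\sqrt{1+|y|^2}$. Hence $Y_n\to Y$ in $L^1$.

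Let $X_n'$ be a conditionally independent copy of $X$ given $X_n$. Since $\operatorname{Law}(Y|X_n)=\mathbb E[\pi_X|X_n]$, we have
$$\mathbb E\,W_1(\pi^n_{X_n},\pi_X)\le\mathbb E|Y_n-Y|+\mathbb E\,W_1(\pi_{X_n'},\pi_X).$$
Both $X_n'$ and $X$ have law $\mu$, and $X_n'-X\to0$ in probability. So the last term tends to zero, by Lusin's theorem and uniform integrability. ∎

Call a finite measure $\Lambda$ on $\mathcal P_1$ a *splitting* of $\gamma$ if $\gamma=\int\delta_{\bar p}\otimes p\;\Lambda(dp)$. Disintegration over $\bar p$ shows that
$$\operatorname{supp}p\subset\operatorname{supp}\gamma_{\bar p}\quad\text{for $\Lambda$-a.e. }p.\tag{4}$$

**Lemma 9.** *If finite martingale measures $\gamma^n$ converge to $\gamma$, and $\gamma_x$ is a.e. simplicial, then $\hat\gamma^n\to\hat\gamma$.*

*Proof.* By de la Vallée-Poussin, there is a nonnegative, increasing, superlinear convex $\Phi$ such that $p\mapsto p(\Phi(|\cdot|))$ has bounded integrals under $\hat\gamma^n$. This function has compact sublevel sets and dominates $\Phi(p(|\cdot|))$. So the lifts are relatively compact.

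Every limit $\Lambda$ is a splitting of $\gamma$. A law on an affinely independent set is determined by its barycentre. Hence (4) gives $p=\gamma_{\bar p}$ for $\Lambda$-a.e. $p$, that is, $\Lambda=\hat\gamma$. ∎

**Proof of (b)⇒(a), and of the last assertion of Theorem 2.** Enumerate the cells as $I_1,I_2,\dots$, and write $O=O(\gamma)$. Exhausting $I_i$ by $\mu$-continuity sets and diagonalising gives Borel sets $A_{i,n}\subset I_i$ with $\gamma^n|_{A_{i,n}}\to\gamma|_{I_i}$.

After normalisation, Lemma 4 and Proposition 6 give (1) for this sequence on every compact subset of $I_i$. Proposition 8 then gives martingale measures $\pi^{i,n}$ with the marginals of $\gamma^n|_{A_{i,n}}$, whose lifts converge to the lift of $\pi|_{I_i}$.

Define $\pi^n$ from $\gamma^n$ by replacing $\gamma^n|_{A_{i,n}}$ with $\pi^{i,n}$ for all cells with $i\le k_n$. If $k_n\to\infty$ slowly enough, the sum of the removed parts converges to $\gamma|_O$. Likewise, the lift of the sum of the inserted parts converges to the lift of $\pi|_O$.

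The untouched part therefore converges to $\gamma|_{O^c}=\pi|_{O^c}$, so $\pi^n\to\pi$. In the simplicial case, the lift of the untouched part also converges, by Lemma 9. This gives adapted convergence. ∎

## 6. Necessity in Theorem 2

The next lemma shows that an arbitrarily small perturbation separates any finite configuration into frames and single laws.

**Lemma 10.** *Let $q_1,\dots,q_N$ be finitely supported laws, let $Q_k=\operatorname{conv}\operatorname{supp}q_k$, and let $\delta>0$. There are affine maps $T_k$, moving points of $Q_k$ by at most $\delta$, and a partition of $\{1,\dots,N\}$ into classes, with the following properties. Write $q_k'=(T_k)_\#q_k$ and $\theta_A=\sum_{k\in A}\delta_{\bar q_k'}\otimes q_k'$.*

1. *Each class $A$ is a singleton, or $(Q_k)_{k\in A}$ satisfies (F1) and (F2).*
2. *Different classes have disjoint sets of starting points $\bar q_k'$.*
3. *Every martingale measure with the marginals of $\sum_A\theta_A$ is a sum, over the classes, of martingale measures with the marginals of $\theta_A$.*

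*Proof.* We use induction on $N$. If $N=1$, or if the whole family satisfies (F1) and (F2), take one class and identity maps.

Otherwise let $P$ be the hull of the family. We first find a function $f=\max_\alpha\ell_\alpha$, with finitely many distinct affine $\ell_\alpha$, whose regions $R_\alpha=\{f=\ell_\alpha\}$ have nonempty interiors. We also find a *nonconstant* assignment $k\mapsto\alpha(k)$ with $Q_k\subset R_{\alpha(k)}$.

* Suppose (F1) fails. Then some nonconstant affine $\ell$ is nonpositive on $P$ and vanishes on some $Q_j$. Take $f=\max(0,\ell)$. Assign $j$ to $\{\ell\ge0\}$ and all other indices to $\{\ell\le0\}$.
* Suppose (F2) fails, with witness $f_0$. Let $f$ be the maximum of affine minorants touching $f_0$ at the points $\bar q_k\in\operatorname{ri}Q_k$, with redundant functions discarded. Then $f\le f_0$, with equality on each $Q_k$. If $f$ were affine on $P$, convexity would give $f_0\le f$ on $P$, so $f_0$ would be affine there. Thus $f$ is not affine on $P$. Assign $k$ to any region containing $\bar q_k$. That region contains $Q_k$, and no region contains all the $Q_k$.

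Let $H_\alpha$ be a homothety centred in $\operatorname{int}R_\alpha$, with ratio slightly below $1$. It maps $R_\alpha$ into $\operatorname{int}R_\alpha$. Apply the induction hypothesis to each group $\{k:\alpha(k)=\alpha\}$, and follow the resulting maps by $H_\alpha$.

Choose the ratios close enough to $1$, and then the inductive tolerance small enough. The total displacement is then at most $\delta$, and group $\alpha$ lies in $\operatorname{int}R_\alpha$. Properties 1 and 2 follow. Property 3 holds within each group, since it is invariant under affine bijections.

Finally, $f$ has equal integrals under the two marginals of the perturbed configuration. So any martingale measure with these marginals sends starting points in $\operatorname{int}R_\alpha$ into $R_\alpha$. The only terminal atoms in $R_\alpha$ are those of group $\alpha$. The measure therefore splits over the groups, and hence over the classes. ∎

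**A discretisation.** Write $O=O(\gamma)$, and let $\Lambda$ be any splitting of $\gamma$. Sample $p_1,p_2,\dots$ independently from $\Lambda$. By the strong law, the empirical measures converge almost surely to $\Lambda$. So do their restrictions to $\{\bar p\notin O\}$, and to $\{\bar p\in I\}$ for each cell $I$, to the corresponding restrictions of $\Lambda$. Almost surely, each $p_k$ also satisfies (4) and $\gamma_{\bar p_k}\in S(\gamma)$. Fix such a sample.

For $k\le n$, replace $p_k$ by its conditional barycentres on a fine finite partition, and contract slightly towards $\bar p_k$. This gives a finitely supported $q_{k,n}\le_c p_k$ within distance $1/n$ of $p_k$. By (4), its atoms lie in $C(\gamma_{\bar p_k})$. So their convex hull is a tile of $\gamma$.

Apply Lemma 10 to $q_{1,n},\dots,q_{n,n}$ with a tolerance $\delta_n\le1/n$, and put
$$\gamma^n=\frac1n\sum_{k\le n}\delta_{\bar q_{k,n}'}\otimes q_{k,n}'=\gamma^{n,0}+\sum_I\gamma^{n,I}.$$
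Here $\gamma^{n,0}$ collects the indices with $\bar p_k\notin O$, and $\gamma^{n,I}$ those with $\bar p_k\in I$. Then
$$\gamma^n\to\gamma,\qquad\gamma^{n,I}\to\gamma|_I,\qquad\gamma^{n,0}\to\gamma|_{O^c}.$$

A class with more than one element is a frame of $\gamma$, so all its original barycentres lie in one cell. In particular, indices with $\bar p_k\notin O$ form singleton classes. A singleton class admits only one coupling. Thus every martingale coupling $\pi^n$ with the marginals of $\gamma^n$ has the form
$$\pi^n=\gamma^{n,0}+\sum_I\pi^{n,I},\tag{5}$$
where $\pi^{n,I}$ is a martingale measure with the marginals of $\gamma^{n,I}$. By property 2 of Lemma 10, we also have
$$\hat\pi^n\ge\hat\gamma^{n,0}\longrightarrow\Lambda|_{\{\bar p\notin O\}}.\tag{6}$$

**Proof of (a)⇒(b).** Take $\Lambda=\hat\gamma$, and let $\pi^n\to\pi$ be given by (a).

By (5), $\gamma|_{O^c}\le\pi$. Comparing first marginals gives $\pi|_{O^c}=\gamma|_{O^c}$. Every limit point of $\pi^{n,I}$ is dominated by $\pi$ and has the marginals of $\gamma|_I$. It therefore equals $\pi|_I$. So $\pi^{n,I}\to\pi|_I$, and $\pi|_I$ has the required marginals.

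Now fix a cell $I$ and a convex $\chi$ with $J^I_\gamma(\chi)<\infty$. Subtracting an affine function, assume $\chi\ge0=\chi(a)$ for some $a\in I$. Repeat the construction with a sample that also satisfies
$$\frac1n\sum_{k\le n,\ \bar p_k\in I}\big(p_k(\chi)-\chi(\bar p_k)\big)\to J^I_\gamma(\chi).$$
Passing from $p_k$ to $q_{k,n}$ does not increase these gaps. The relevant tiles are compact subsets of $I$, by Lemma 4. So we may take $\delta_n$ so small that the perturbed tiles remain in $I$ and each gap changes by at most $1/n$.

The measures $\pi^{n,I}$ and $\gamma^{n,I}$ have the same marginals, finitely supported in $I$. Hence they have the same total gap. Lemma 7, with $\psi_n=\chi$, gives $J^I_\pi(\chi)\le J^I_\gamma(\chi)$. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1

**Lemma 11.** *For every $\gamma\in\mathcal M(\mu,\nu)$, we have $O(\gamma)\subset U$.*

*Proof.* Let $I$ be a cell, and let $\mu_I,\nu_I$ be the normalised marginals of $\gamma|_I$. Fix $a,z\in I$ and a compact $K_0\subset I$. For small $s>0$, the point $z$ and all points $x-s(z-x)$ with $x\in K_0$ lie in a compact $K\subset I$.

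Define a martingale kernel by $\kappa_x=\delta_x$ off $K_0$, and on $K_0$ by
$$\kappa_x=(1-\varepsilon)\delta_x+\frac{\varepsilon}{1+s}\big(s\,\delta_z+\delta_{x-s(z-x)}\big).$$
Apply Proposition 6 to a constant sequence. For small $\varepsilon>0$ and all $\psi\in\Psi_a$, it gives
$$(\mu_I\kappa-\mu_I)(\psi)\le\varepsilon\sup_K\psi\le(\nu_I-\mu_I)(\psi).$$
Hence $\mu_I\kappa\le_c\nu_I$.

On $I$, follow $\kappa$ by a martingale kernel from $\mu_I\kappa$ to $\nu_I$. Outside $I$, use $\gamma$. This gives $\pi\in\mathcal M(\mu,\nu)$ with $z\in\overline{C(\pi_x)}$ for a.e. $x\in K_0$. Thus $z\in\overline{I(x)}$ for a.e. $x\in K_0$.

Exhaust $I$ by compact sets, and let $z$ range over a countable dense subset. We get $I\subset I(x)$ for a.e. $x\in I$. Since $\mu(I)>0$, the cell lies in a member of $\mathcal I$. ∎

By compactness and a subsequence argument, $(\mu,\nu)$ is stable exactly when (a) holds for all $\gamma,\pi\in\mathcal M(\mu,\nu)$. The same reduction applies to adapted stability.

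*Sufficiency.* By (S2), the cells of every $\gamma$ are the members of $\mathcal I$. Condition (S3), applied to Lipschitz convex functions, shows that the marginals of $\gamma|_I$ do not depend on $\gamma$. So (S1) and (S3) give (b) for all $\gamma,\pi$. Theorem 2 gives stability, and adapted stability in the simplicial case.

*Necessity.* Fix $\gamma$ and apply (b) with $\pi=\pi^*$. For a.e. $x\notin O(\gamma)$, the set $I(x)=C(\gamma_x)$ is not open, by Lemma 4. For a.e. $x$ in a cell $I'$, we have $I(x)\subset\overline{I'}$. Hence each member of $\mathcal I$ lies in a cell. With Lemma 11, this proves (S2). Now (b), applied to all ordered pairs of couplings, gives (S1) and (S3).

*Necessity of the simplicial condition.* Suppose the pair is adaptedly stable, and fix $\gamma$. If a law $p$ is not simplicial, a dimension count gives a nonzero $g\in L^\infty(p)$, with $|g|\le1$, orthogonal to all affine functions. Then $p$ is the average of the two distinct laws $(1\pm g)p$, both with barycentre $\bar p$.

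Suppose $\gamma_x$ is not simplicial on a set of positive measure outside $U=O(\gamma)$. The Jankov–von Neumann selection theorem lets us choose these decompositions measurably. They define a splitting $\Lambda$ of $\gamma$ that differs from $\hat\gamma$ on $\{\bar p\notin U\}$.

Discretise $\Lambda$ as in Section 6. Adapted stability gives couplings $\pi^n$ with the marginals of $\gamma^n$ and $\hat\pi^n\to\hat\gamma$. By (6), $\Lambda\le\hat\gamma$ on $\{\bar p\notin U\}$. Both measures give this set mass $\mu(U^c)$, so they agree on it. This is a contradiction. ∎

The proofs of necessity use only finitely supported approximations. So (S1)–(S3) also characterise the pairs at which all convergent discretisations that preserve convex order give the correct limiting values.

## 8. Consequences and examples

**Proof of Corollary 3.** *Part 1.* Write $\mu=\mu'+\rho$ and $\nu=\nu'+\rho$, where $\mu'=\mu|_K$ and $\nu'\ge0$. We check the two hypotheses of Proposition 8, for arbitrary approximating marginals.

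Let $\chi\ge0$ be convex and finite at $\bar p$, and let $t>0$. Considering the cases $\chi(\bar p)\le t$ and $\chi(\bar p)>t$ gives
$$p(\chi\wedge t)-(\chi\wedge t)(\bar p)\le p(\chi)-\chi(\bar p).\tag{7}$$

First take $\chi\ge0$ finite on $I$, and any $\gamma\in\mathcal M(\mu,\nu)$. Integrating (7) and letting $t\to\infty$ gives $J^I_\gamma(\chi)\ge\nu'(\chi)-\mu'(\chi)$. The Lipschitz convex functions
$$\chi_k(y)=\inf_z\{\chi(z)+k|y-z|\}$$
increase to $\chi$. Fatou's lemma, applied to their gaps, gives the reverse inequality. Hence
$$J^I_\gamma(\chi)=\nu'(\chi)-\mu'(\chi),\tag{8}$$
which does not depend on $\gamma$. This step did not use absolute continuity.

It remains to prove (1) for each compact convex $K'\subset I$ with $K\cup\{a\}\subset\operatorname{int}K'$. If it fails, then along a subsequence there are $\psi_n\in\Psi_a$ with $\max_{K'}\psi_n=1$ and $\Delta_n(\psi_n)\to0$.

By compactness for epi-convergence [RW, Theorems 7.6 and 7.17], a further subsequence has a lower semicontinuous convex limit $\chi:\mathbb R^d\to[0,\infty]$ with these properties:

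* $\chi(a)=0$, and $\chi\le1$ on $K'$.
* $\liminf\psi_n(y_n)\ge\chi(y)$ whenever $y_n\to y$.
* $\psi_n\to\chi$ locally uniformly on the interior of $D=\{\chi<\infty\}$.

We have $\mu(\partial D)=0$, since $K\subset\operatorname{int}D$ and $\rho$ is absolutely continuous. Therefore
$$\mu_n(\psi_n\wedge t)\to\mu(\chi\wedge t),\qquad\liminf\nu_n(\psi_n\wedge t)\ge\nu(\chi\wedge t).$$
By (7), $(\nu_n-\mu_n)(\psi_n\wedge t)\le\Delta_n(\psi_n)\to0$. Letting $n\to\infty$ and then $t\to\infty$ gives $\nu'(\chi)\le\mu'(\chi)$.

For large $k$ we have $\chi_k=\chi$ on $K$, and so $(\nu-\mu)(\chi_k)\le0$. Thus $\chi_k$ has zero Jensen gap under $\pi^*$, and is affine on $I(x)=I$. It is nonnegative and vanishes at $a$, so it vanishes on $I$. Hence $\chi=0$ on $I$, and $\psi_n\to0$ uniformly on $K'$. This contradiction proves (1).

*Part 2.* Here $U=\emptyset$. Condition (S2) holds by Lemma 11, (S3) is vacuous, and (S1) is uniqueness.

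*Part 3.* Necessity follows from (S1) and (S3). Conversely, the normalised marginals of $\gamma|_I$ equal those of $\pi^*|_I$, so they satisfy part 1 with $\rho=0$. Theorem 1 for these marginals gives (S3) and $I\subset O(\gamma)$. Lemma 11 then gives (S2). ∎

**Each condition is needed.** The following examples are in $\mathbb R^2$.

*Only (S1) fails.* Take any pair on a line with more than one martingale coupling. By Corollary 3, every such pair is unstable in the plane. The example of [BJ] is one instance.

*Only (S2) fails.* Identify $\mathbb R^2$ with $\mathbb C$. Let $\sigma_k$ be uniform on $E_k=(1+i)^k\{\pm1,\pm i\}$, and put
$$\nu=\sum_{k\ge0}2^{-k-1}\sigma_k,\qquad\mu=\tfrac12\delta_0+\tfrac12\nu.$$
One martingale coupling sends $0$ to $\nu$ and fixes all other points. Hence $\mathcal I=\{\mathbb R^2\}$. Condition (S1) is vacuous, and (S3) holds by (8) with $K=\{0\}$.

Another martingale coupling is given by $\gamma_0=\sigma_0$ and $\gamma_z=\frac12(\delta_{(1+i)z}+\delta_{(1-i)z})$ for $z\ne0$. Suppose a frame of $\gamma$ uses a tile belonging to $\gamma_z$ with $z\in E_k$, and take $k$ maximal. That tile lies in a side of the square $\operatorname{conv}E_{k+1}$, which contains the whole frame. This violates (F1). So $O(\gamma)=\operatorname{int}\operatorname{conv}E_0\ne U$.

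This example also shows that absolute continuity cannot be dropped from part 1 of Corollary 3.

*Only (S3) fails.* Let $\mu$ be uniform on $(\pm1,0)$. Let $\nu$ give mass $\frac14$ to each of $(\pm2,0)$, and mass $\frac16$ to each of $(0,0)$ and $(0,\pm1)$.

The function $|y_1|$ has zero gap, so no mass crosses the vertical axis. The martingale couplings are parametrised by the mass $s\in[\frac1{24},\frac18]$ sent from $(1,0)$ to each of $(0,\pm1)$. For every $s$, the sets $C(\gamma_x)$ are the same two open triangles, so (S1) and (S2) hold. The gap of $y_2^2$ on the right triangle is $2s$, so (S3) fails.
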